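# A short proof of the heat kernel asymptotics on H-type groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruno and Calzi found the asymptotics at infinity of all radial derivatives of the heat kernel on an H-type group. We give a short proof that treats all derivatives and all dimensions of the centre at once. Away from the centre, their six expansions are Taylor expansions of one smooth function. Near the centre, their three regimes follow from one estimate on one circle. Our remainders are at least as strong as theirs, and we correct a sign error in their coefficients.

## 1. Introduction

Fix integers $n,m\ge1$ and $k,l\ge0$, and put $N=n+k$. For $(x,t)\in\mathbb R^{2n}\times\mathbb R^m$ let $R=|x|^2/4$ and $\tau=|t|$. The heat kernel at time $1$ on an H-type group $\mathbb R^{2n}\times\mathbb R^m$ is (see [YZ])

$$
p=\frac1{(4\pi)^n(2\pi)^m}\int_{\mathbb R^m}e^{-i\tau\lambda_1-R|\lambda|\coth|\lambda|}\Big(\frac{|\lambda|}{\sinh|\lambda|}\Big)^n d\lambda. \tag{1}
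$$

Other times follow by scaling. We take (1) as the definition for all $n,m$ and study $p_{k,l}=\partial_R^k\partial_\tau^l\,p$. As in [BC], put

$$
\omega=\frac\tau R,\qquad \delta=\sqrt{\frac R{\pi\tau}},\qquad \kappa=2\sqrt{\pi\tau R}=2\pi\delta\tau,\qquad \theta(y)=-(y\cot y)'.
$$

The function $\theta$ is an odd increasing diffeomorphism from $(-\pi,\pi)$ to $\mathbb R$ (see §2). Let $y=\theta^{-1}(\omega)$. The Carnot–Carathéodory distance $d$ from the origin is given by

$$
\frac{d^2}4=\frac{Ry^2}{\sin^2y}=\tau y+Ry\cot y\quad(R>0),\qquad \frac{d^2}4=\pi\tau\quad(R=0). \tag{2}
$$

Removable singularities are filled in by continuity. Implied constants depend only on $n,m,k,l$ and, where it appears, on the constant $C$.

### The theorems

For $x\ne0$ put $\varepsilon=1/|x|$ and define $\Upsilon$ by

$$
p_{k,l}=\varepsilon^m e^{-d^2/4}\,\Psi(\omega)\,\Upsilon,\qquad
\Psi(\omega)=\frac{(2\pi)^{m/2}}{4^n\pi^{n+m}}\;\theta'(y)^{-1/2}\Big(\frac y\omega\Big)^{\frac{m-1}2}.
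$$

Since $\theta'(y)=2(\sin y-y\cos y)/\sin^3y$, this is the normalisation of [BC]. Define

$$
c_{k,l,j}=\frac{(-1)^{k+l+j}\,3^{l-j}\,l!}{2^{l-2j}(l-2j)!\,j!},\qquad
b_{k,l,j}=\frac{(-1)^{l+j}\,k!}{2^{k-2j}(k-2j)!\,j!}\Big(\frac\pi2\Big)^{N+l},
$$

and, for odd $k$,

$$
b^*=(-1)^{l+\frac{k+1}2}\frac{(k+1)!}{(\frac{k+1}2)!}\Big(\frac\pi2\Big)^{N+l-1}\Big(N+l+\frac{m-1}2-\frac{\pi^2}{24}(k+2)\Big).
$$

**Theorem 1.** *Fix $C>0$ and write $v=\omega-\pi/2$. The following hold uniformly for $0\le\omega\le C$ and $0<\varepsilon\le1$:*

$$
\Upsilon=(-1)^{k+l}\,\frac{y^{N+l}\cos^ky}{\sin^Ny}+O(\varepsilon^2); \tag{a}
$$

$$
\Upsilon=\sum_{0\le2j\le l}c_{k,l,j}\,\omega^{l-2j}\varepsilon^{2j}+
\begin{cases}O\big((\omega+\varepsilon)^{l+2}\big),& l\text{ even},\\ O\big(\omega(\omega+\varepsilon)^{l+1}\big),& l\text{ odd};\end{cases} \tag{b}
$$

$$
\Upsilon=\sum_{0\le2j\le k}b_{k,l,j}\,v^{k-2j}\varepsilon^{2j}+
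\begin{cases}O\big(|v|^{k+1}+|v|\varepsilon^k+\varepsilon^{k+2}\big),& k\text{ even},\\
b^*\varepsilon^{k+1}+O\big(v^{k+1}+v^2\varepsilon^{k-1}+|v|\varepsilon^{k+1}+\varepsilon^{k+3}\big),& k\text{ odd}.\end{cases} \tag{c}
$$

Let $I_\nu$ be the modified Bessel function, and put

$$
W(s)=e^{-s}s^{1-N}I_{N-1}(s)=\frac{e^{-s}}{2^{N-1}}\sum_{j\ge0}\frac{(s/2)^{2j}}{j!\,(N-1+j)!}. \tag{3}
$$

**Theorem 2.** *If $\delta+1/\tau$ is sufficiently small ($x=0$ is allowed), then*

$$
p_{k,l}=\frac{(-1)^l\pi^{k+l}}{4^n}\,(2\tau)^{N-\frac{m+1}2}\,e^{-d^2/4}\,W(\kappa)\,\Big(1+O\Big(\delta+\frac1\tau\Big)\Big).
$$

For large $C$ the two theorems cover the complement of a compact set. They contain the main results of Bruno and Calzi, namely Theorems 4.2, 4.13, 4.14 and Corollary 4.15 of [BC]. Section 4 gives the translation.

### A correction

The arXiv version of [BC], to which our numbering refers, has $c_{k,l,j}$ and $b_{k,l,j}$ without the factor $(-1)^j$. Its value of $b^*$ lacks the factor $(-1)^{(k+1)/2}$, and its last bracket is $N+l+\frac32(m-1)+\frac{\pi^2}{24}(k+2)$.

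The printed statement cannot hold. It gives $p_{0,2}>0$ for $t=0$ and large $|x|$, whereas (1) shows that $p_{0,2}<0$ whenever $t=0$. All these discrepancies have one source: the stationary phase formula [BC, Theorem 2.7] is written with $\partial$ in place of $-i\partial$. The corrected sums in (b) and (c) are rescaled Hermite polynomials, so their terms can cancel, contrary to [BC, Remark 4.3].

### Previous work

For Heisenberg groups ($m=1$), the asymptotics of $p$ are due to Gaveau [G], Hueber and Müller [HM], and Li [L1]. For H-type groups, Eldredge [E] proved sharp two-sided bounds, and Li [L2] proved asymptotics for $p$ and upper bounds for its derivatives.

The only proof I know of the asymptotics for all $k,l$ is that of [BC]. For bounded $\omega$, it applies Hörmander's stationary phase theorem and analyses the higher-order operators in it. For $\omega\to\infty$, it has three stages:

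1. It treats $m=1$, with different arguments for large and for bounded $\kappa$.
2. It reduces odd $m$ to $m=1$.
3. It reaches even $m$ by descent from $m+1$. This needs Faà di Bruno's formula, further applications of Laplace's method, and an analysis of how the regimes mix.

There are two later approaches. Zhang [Z] gave a short derivation for $k=l=0$ and $\omega\to\infty$, with relative error $o(1)$. It still has the three stages $m=1$, $m$ odd and $m$ even. Chen, Li, Tang and Yang [CLTY], following a method of Li and Zhang, treat the more general Grushin kernel in all dimensions. They obtain asymptotics of the kernel with relative error $O(d^{-1/4})$, and upper bounds for its derivatives.

### What is new

The contribution is the proof, which rests on three simplifications.

- **One smooth function.** By dominated convergence, $\Upsilon$ is smooth in $(\omega,\varepsilon)$ across $\varepsilon=0$. Theorem 1 is then Taylor's formula together with two symmetries. No stationary phase theorem or cutoff is needed.
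- **One contour for every $m$.** Written with the Bessel function $K_{m/2-1}$, the kernel is a contour integral in which $m$ and $l$ affect only a nearly constant factor. The second and third stages disappear.
- **One radius for every $\kappa$.** We integrate on a circle that misses the saddle point by about $1/\tau$. A single estimate then covers $0\le\kappa<\infty$.

Several ingredients are borrowed. The shift to the saddle point comes from [G, E]. Partial fractions are used to bound the phase in the work of Li and his coauthors; see [CLTY, §4.1]. Taking the residue at the first pole comes from [HM], and was combined with Hankel functions for odd $m$ in [E]. The decomposition (13) of the phase is that of [Z, §8], which follows [L1].

Apart from elementary analysis, we use only the classical Bessel formulas listed at the start of §3.

## 2. Proof of Theorem 1

### Step 1. Shifting the contour

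Let

$$
A(w)=\sqrt w\cot\sqrt w=1+2\sum_{j\ge1}\Big(1-\frac{\pi^2j^2}{\pi^2j^2-w}\Big),\qquad
B(w)=\frac{\sqrt w}{\sin\sqrt w}=\prod_{j\ge1}\frac{\pi^2j^2}{\pi^2j^2-w}.
$$

On each half-plane $\operatorname{Re}w\le w_0<\pi^2$ these functions are holomorphic and $O(1+|w|)$. By Cauchy's estimates, so is each of their derivatives. Also

$$
\theta(y)=-2yA'(y^2)=4y\sum_{j\ge1}\frac{\pi^2j^2}{(\pi^2j^2-y^2)^2},
$$

which gives the properties of $\theta$ stated in §1.

For $|y|<\pi$ and $\lambda=(\lambda_1,\lambda')\in\mathbb R\times\mathbb R^{m-1}$, put

$$
z=y+i\lambda_1,\qquad w=z^2-|\lambda'|^2,\qquad a(y,\lambda)=(-z)^l(-A(w))^kB(w)^n .
$$

Then $\operatorname{Re}w=y^2-|\lambda|^2$. We have $\operatorname{Re}(1/\zeta)\le1/\operatorname{Re}\zeta$ for $\operatorname{Re}\zeta>0$, and $A$ is concave on $(-\infty,\pi^2)$. These two facts give, in turn,

$$
\operatorname{Re}A(w)-A(y^2)\ \ge\ A(y^2-|\lambda|^2)-A(y^2)\ \ge\ A(-|\lambda|^2)-A(0)=|\lambda|\coth|\lambda|-1\ \gtrsim\ \frac{|\lambda|^2}{1+|\lambda|}. \tag{4}
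$$

Differentiating (1) gives, for $y=0$,

$$
(4\pi)^n(2\pi)^m\,p_{k,l}=\int_{\mathbb R^m}e^{-\tau z-RA(w)}\,a(y,\lambda)\,d\lambda .
$$

The integrand is holomorphic in $z$ for $|\operatorname{Re}z|<\pi$, and it decays exponentially in $\lambda$ by (4). So the formula holds for every $|y|<\pi$. Choose $y=\theta^{-1}(\omega)$. By (2),

$$
\tau z+RA(w)=\frac{d^2}4+R\,\Phi(y,\lambda),\qquad \Phi(y,\lambda)=i\theta(y)\lambda_1+A(w)-A(y^2).
$$

At $\lambda=0$, both $\Phi$ and its $\lambda$-gradient vanish. Its $\lambda$-Hessian $\Phi''$ there is diagonal, with entries $\theta'(y),\,\omega/y,\dots,\omega/y$.

### Step 2. Smoothness

Substitute $\lambda=\varepsilon\xi$. Since $R=1/(4\varepsilon^2)$, the exponent $R\Phi$ becomes

$$
Q(y,\varepsilon,\xi)=\frac{\Phi(y,\varepsilon\xi)}{4\varepsilon^2}=\frac14\int_0^1(1-s)\,\big\langle\Phi''(y,s\varepsilon\xi)\,\xi,\xi\big\rangle\,ds .
$$

The last expression is smooth for all real $\varepsilon$. At $\varepsilon=0$, $e^{-Q}$ is an unnormalised Gaussian density. Its coordinates are independent and centred, with

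$$
\operatorname{Var}\xi_1=4/\theta'(y),\qquad \operatorname{Var}\xi_j=4y/\omega\quad(j\ge2).
$$

Write $\mathbb E$ for the corresponding expectation. The total mass of this density is $(4\pi)^n(2\pi)^m\Psi(\omega)$. Hence

$$
\Upsilon(\omega,\varepsilon)=\frac{\int a(y,\varepsilon\xi)\,e^{-Q(y,\varepsilon,\xi)}\,d\xi}{\int e^{-Q(y,0,\xi)}\,d\xi}. \tag{5}
$$

Let $(y,\varepsilon)$ range over a compact subset of $(-\pi,\pi)\times\mathbb R$. Each $(y,\varepsilon)$-derivative of $a(y,\varepsilon\xi)$ and of $Q$ is then bounded by a polynomial in $|\xi|$. By (4), $\operatorname{Re}Q\ge c|\xi|^2/(1+|\xi|)$ for some $c>0$. Therefore **(5) defines a $C^\infty$ function on $\mathbb R^2$, and all derivatives can be taken under the integral sign.**

The substitution $\xi\mapsto-\xi$ gives

$$
\Upsilon(\omega,-\varepsilon)=\Upsilon(\omega,\varepsilon),\qquad \Upsilon(-\omega,\varepsilon)=(-1)^l\,\Upsilon(\omega,\varepsilon). \tag{6}
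$$

### Step 3. Taylor's formula

Evenness in $\varepsilon$ gives $\Upsilon=a(y,0)+O(\varepsilon^2)$, which is (a).

Suppose that the lowest-order homogeneous part of the Taylor series of $a$ at $(y_0,0)$ is $\gamma\,(y-y_0+i\lambda_1)^g$. Put $u=(\omega-\theta(y_0))/\theta'(y_0)$. By (5), the lowest-order part of $\Upsilon$ at $(\theta(y_0),0)$ is

$$
\gamma\,\mathbb E(u+i\varepsilon\xi_1)^g=\gamma\sum_{0\le 2j\le g}\frac{g!}{(g-2j)!\,j!}\Big(\frac{-2}{\theta'(y_0)}\Big)^ju^{g-2j}\varepsilon^{2j}, \tag{7}
$$

with $\mathbb E$ taken at $y_0$. Let $D$ be $\Upsilon$ minus this polynomial.

*Take $y_0=0$.* Here $\theta'(0)=2/3$, $g=l$ and $\gamma=(-1)^{k+l}$, so (7) is the sum in (b). By (6), $\Upsilon$ has no Taylor terms of degree $l+1$. Thus $D=O((\omega+\varepsilon)^{l+2})$ and $\partial_\omega D=O((\omega+\varepsilon)^{l+1})$. For odd $l$ we also have $D(0,\varepsilon)=0$. This proves (b).

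*Take $y_0=\pi/2$.* Here $\theta(y_0)=\pi/2$, $\theta'(y_0)=2$, $g=k$ and $\gamma=(-1)^l(\pi/2)^{N+l}$, so (7) is the sum in (c). The Taylor monomials of $D$ have degree at least $k+1$ and are even in $\varepsilon$.

- For even $k$, those of degree $k+1$ are divisible by $v$. The rest of $D$ is $O(|v|^{k+2}+\varepsilon^{k+2})$.
- For odd $k$, those of degree $k+1$ or $k+2$ are $\varepsilon^{k+1}$, $v\varepsilon^{k+1}$ and multiples of $v^2$. The rest of $D$ is $O(|v|^{k+3}+\varepsilon^{k+3})$.

This proves (c), except for the value of the coefficient of $\varepsilon^{k+1}$ when $k$ is odd.

### Step 4. The coefficient $b^*$

Set $y=\alpha:=\pi/2$, $s=i\xi_1$ and $q=|\xi'|^2$, and expand in $\varepsilon$ for fixed $\xi$. We have $\sqrt w=\alpha+\beta$, where

$$
\beta=\varepsilon s-\frac{\varepsilon^2q}{2\alpha}+\frac{\varepsilon^3sq}{2\alpha^2}+O(\varepsilon^4).
$$

Since $-A(w)=(\alpha+\beta)\tan\beta$ and $B(w)=(\alpha+\beta)/\cos\beta$,

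$$
a=(-1)^l\alpha^{N+l}\varepsilon^k\Big[s^k+\frac\varepsilon\alpha\Big((N+l)s^{k+1}-\frac k2s^{k-1}q\Big)+O(\varepsilon^2)\Big],
$$

$$
-Q=\frac{s^2}4-\frac q8+\frac\varepsilon\alpha\Big(\frac{\alpha^2s^3}{12}-\frac{sq}8\Big)+O(\varepsilon^2).
$$

The coefficient of $\varepsilon^{k+1}$ in (5) is therefore

$$
(-1)^l\alpha^{N+l-1}\;\mathbb E\Big[(N+l)s^{k+1}-\frac k2s^{k-1}q+\frac{\alpha^2}{12}s^{k+3}-\frac18s^{k+1}q\Big].
$$

Here $s$ and $q$ are independent, $\mathbb Eq=4(m-1)$ and $\mathbb Es^{2j}=(-1)^j(2j)!/j!$. So the expectation equals

$$
\Big(N+l+(m-1)-\frac{\alpha^2}6(k+2)-\frac{m-1}2\Big)\,\mathbb Es^{k+1},
$$

and the coefficient is $b^*$. ∎

## 3. Proof of Theorem 2

Let $\nu=m/2-1$. We use the following classical facts. See [SW, Ch. IV, §3] for the first, and [DLMF, §§10.27, 10.29, 10.30, 10.40] for the others.

- **(B1)** For an integrable radial function, $\int_{\mathbb R^m}e^{-i\tau\lambda_1}F(|\lambda|)\,d\lambda=(2\pi)^{m/2}\tau^{-\nu}\int_0^\infty F(s)\,s^{\nu+1}J_\nu(\tau s)\,ds$. For $m=1$ this is the cosine transform.
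- **(B2)** For $s>0$, $\pi iJ_\nu(s)=e^{-i\pi\nu/2}K_\nu(-is)-e^{i\pi\nu/2}K_\nu(is)$.
- **(B3)** $K_\nu$ is holomorphic off $(-\infty,0]$. In $\operatorname{Re}\zeta\ge0$, the function $\zeta^{\nu+1}K_\nu(\zeta)$ is bounded near $0$, and $K_\nu(\zeta)=\sqrt{\pi/(2\zeta)}\,e^{-\zeta}\chi(\zeta)$ with $\chi(\zeta)=1+O(1/|\zeta|)$ for $|\zeta|\ge1/2$.
- **(B4)** For integers $j\ge0$, $(s^{-j}I_j)'=s^{-j}I_{j+1}$, and $I_j(s)=e^s(2\pi s)^{-1/2}(1+O(1/s))$ as $s\to+\infty$.

By (3) and (B4), for $s\ge0$,

$$
W(s)\asymp(1+s)^{\frac12-N},\qquad \frac{W'(s)}{W(s)}=\frac{I_N(s)}{I_{N-1}(s)}-1=O\Big(\frac1{1+s}\Big). \tag{8}
$$

### Step 1. Reduction to a circle

Put

$$
f(z)=e^{-Rz\cot z}(-z\cot z)^k\Big(\frac z{\sin z}\Big)^n,\qquad
H(z,\tau)=\Big(\frac z{2\pi\tau}\Big)^{\frac{m-1}2}e^{-\tau z}\chi(\tau z).
$$

Apply (B1) with $F(s)=f(is)$, and then (B2). Since $f$ is even, the two terms of (B2) give the two halves of the imaginary axis:

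$$
(4\pi)^np_{k,0}=\frac{\tau^{-\nu}}{(2\pi)^{m/2}\,\pi i}\int_{-i\infty}^{i\infty}f(z)\,z^{\nu+1}K_\nu(\tau z)\,dz=\frac1{2\pi i}\int_{-i\infty}^{i\infty}f(z)H(z,\tau)\,dz .
$$

Move the contour to $\operatorname{Re}z=3\pi/2$. The possible branch point at $0$ does no harm, because the integrand is bounded near it and we move to the right. In the strip, $z\cot z=|\operatorname{Im}z|+O(1)$ at infinity, so the integrand decays exponentially. The only singularity crossed is $z=\pi$. Writing $z=\pi-u$ near it, we obtain, for any $0<r\le1$,

$$
(4\pi)^np_{k,0}=\frac1{2\pi i}\oint_{|u|=r}f(\pi-u)H(\pi-u,\tau)\,du+\frac1{2\pi i}\int_{\operatorname{Re}z=3\pi/2}f(z)H(z,\tau)\,dz. \tag{9}
$$

The circle is oriented counterclockwise.

By (B3) and Cauchy's estimates, $\chi^{(j)}(\zeta)=O(1/|\zeta|)$ for $j\ge1$ and $\operatorname{Re}\zeta\ge1$. Leibniz's rule then gives

$$
\partial_\tau^lH(z,\tau)=(-z)^l\Big(\frac z{2\pi\tau}\Big)^{\frac{m-1}2}e^{-\tau z}\big(1+O(1/\tau)\big)\qquad(\operatorname{Re}z\ge1,\ \tau\ge1). \tag{10}
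$$

On the line $z=3\pi/2+is$ we have $\operatorname{Re}(z\cot z)=s\tanh s\ge0$, $|\cot z|\le1$ and $|\sin z|=\cosh s$. Thus $|f(z)|\le|z|^N/\cosh^ns$, uniformly in $R\ge0$. On the circle,

$$
f(\pi-u)=e^{R(\pi-u)\cot u}\,(\pi/u)^N\,(1+O(r)).
$$

So we may differentiate (9) $l$ times in $\tau$ and insert (10). With $S(u)=(\pi-u)(R\cot u-\tau)$, the result is

$$
p_{k,l}=\frac{(-1)^l\pi^{k+l}}{4^n(2\tau)^{\frac{m-1}2}}\left[\frac1{2\pi i}\oint_{|u|=r}e^{S(u)}\Big(1+O\Big(r+\frac1\tau\Big)\Big)\frac{du}{u^N}+O\big(e^{-3\pi\tau/2}\big)\right], \tag{11}
$$

uniformly for $R\ge0$, $\tau\ge1$ and $0<r\le1$.

### Step 2. The main term

Write

$$
S(u)=-\pi\tau+\tau u+\frac{\pi R}u+Rh(u),\qquad h(u)=(\pi-u)\cot u-\frac\pi u .
$$

The function $h$ is holomorphic for $|u|<\pi$. Let $\eta=\pi-y$, which tends to $0$ with $\delta$, and put $T=\tau+Rh'(\eta)$.

By (2) and the definition of $y$, we have $S(\eta)=-d^2/4$ and $S'(\eta)=0$. The second identity says that $T\eta^2=\pi R$. Since $R=\pi\delta^2\tau$,

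$$
T=\tau(1+O(\delta^2)),\qquad \eta=\pi\delta(1+O(\delta^2)),\qquad 2T\eta=\kappa(1+O(\delta^2)). \tag{12}
$$

Expanding $h$ to first order at $\eta$ gives, for $0<|u|\le1$,

$$
S(u)=-\frac{d^2}4+P(u)+G(u),\qquad P(u)=\frac{T(u-\eta)^2}u,\qquad G(u)=O\big(R|u-\eta|^2\big). \tag{13}
$$

If $R=0$, then (12) and (13) hold with $\eta=0$, $T=\tau$ and $G=0$.

Now $e^{P(u)}=e^{-2T\eta}\,e^{Tu}\,e^{T\eta^2/u}$. Multiplying the two exponential series and comparing with (3), we get

$$
M:=\frac1{2\pi i}\oint_{|u|=r} e^{P(u)}\frac{du}{u^N}=(2T)^{N-1}W(2T\eta)=(2\tau)^{N-1}W(\kappa)\big(1+O(\delta^2)\big). \tag{14}
$$

The last equality follows from (12) and the second part of (8).

### Step 3. The error

Choose

$$
r=\eta+\frac1T,\qquad L=Tr=1+T\eta .
$$

Then $r\asymp\delta+1/\tau$ is small. By (8) and (14),

$$
M\asymp T^{N-1}L^{\frac12-N}=r^{1-N}L^{-1/2}. \tag{15}
$$

For $u=re^{i\varphi}$ put $X=L(1-\cos\varphi)$. Since $r-\eta=1/T$,

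$$
\operatorname{Re}P(u)=\frac1L-T\Big(r+\frac{\eta^2}r\Big)(1-\cos\varphi)\le1-X,
$$

$$
|u-\eta|^2=\frac1{T^2}+2r\eta(1-\cos\varphi)\le\frac{2r(1+X)}T .
$$

As $R\le T$, the second bound gives $|G(u)|\lesssim r(1+X)$. Hence, for small $r$,

$$
\big|e^{P+G}(1+O(r))-e^P\big|\lesssim r(1+X)e^{-X/2}\lesssim re^{-X/4}.
$$

So $e^{d^2/4}$ times the circle term in (11) differs from $M$ by at most a constant times

$$
r^{2-N}\int_{-\pi}^\pi e^{-L(1-\cos\varphi)/4}\,d\varphi\ \lesssim\ r^{2-N}L^{-1/2}\ \asymp\ rM .
$$

It remains to bound the last term of (11). For small $\delta>0$ we have $y\ge\pi/2$, so (2) gives $d^2/4\le\pi\tau$; this also holds when $R=0$. Using (15) and $1/T\le r\le1$,

$$
e^{d^2/4}e^{-3\pi\tau/2}\le e^{-\pi\tau/2}\lesssim T^{-3/2}\lesssim rM .
$$

The bracket in (11) therefore equals $e^{-d^2/4}M(1+O(r))$. With (14), this proves Theorem 2. ∎

## 4. The statements of Bruno and Calzi

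Our $k,l$ are $k_1,k_2$ in [BC], and $b^*$ is their $b_{k_1,k_2,(k_1+1)/2}$. The coefficients are corrected as explained in §1.

**Bounded $\omega$ ([BC, Theorem 4.2]).** Its case 1 is (a), and its cases 5 and 6 are (c). Its cases 2 and 3 are (b) with the weaker remainders $O(\omega^{l+1}+\omega\varepsilon^l+\varepsilon^{l+2})$ and $O(\omega^{l+1}+\varepsilon^{l+1})$ respectively.

In its case 4, $l$ is odd and $\tau\le C$. Insert $\omega=4\tau\varepsilon^2$ in (b) and use $4c_{k,l,(l-1)/2}=c_{k,l+1,(l+1)/2}$. This gives the required formula

$$
\Upsilon=c_{k,l+1,(l+1)/2}\,\tau\varepsilon^{l+1}+O(\tau\varepsilon^{l+3}).
$$

**Unbounded $\omega$ ([BC, Theorems 4.13 and 4.14]).** Suppose that $\delta\to0$ and $\kappa\ge1/C$. Then $1/\tau=2\pi\delta/\kappa=O(\delta)$, and Theorem 2 reads

$$
p_{k,l}=\frac{(-1)^l\pi^{k+l}}{4^n(\pi\delta)^{N-\frac{m+1}2}\kappa^{\frac{m-1}2}}\;e^{-d^2/4}\,e^{-\kappa}I_{N-1}(\kappa)\,\big(1+O(\delta)\big).
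$$

For $\kappa\le C$ this is their regime III. For $\kappa\to\infty$, (B4) gives their regime II:

$$
p_{k,l}=\frac{(-1)^l\pi^{k+l}}{4^n(\pi\delta)^{N-\frac{m+1}2}\sqrt{2\pi\kappa^m}}\;e^{-d^2/4}\Big(1+O\Big(\delta+\frac1\kappa\Big)\Big).
$$

If $\kappa\to0$ and $\tau\to\infty$, then $\delta=O(1/\tau)$ and $W(\kappa)=2^{1-N}(1+O(\kappa))/(N-1)!$. Theorem 2 gives their regime IV:

$$
p_{k,l}=\frac{(-1)^l\pi^{k+l}}{2^{2n+\frac{m-1}2}(N-1)!}\;\tau^{N-\frac{m+1}2}e^{-d^2/4}\Big(1+O\Big(\kappa+\frac1\tau\Big)\Big).
$$

**The combined form ([BC, Corollary 4.15]).** This is the formula of Theorem 2 with $W(\kappa\rho)$ in place of $W(\kappa)$, and with the three remainders just displayed. In our notation, $\kappa\rho$ is the critical value of $R+\pi\tau+S(u)$ near $u=\pi\delta$, that is, its value at $u=\eta$. Since $h(0)=-1$, (12) gives

$$
\kappa\rho=(\tau+T)\eta+R\,(1+h(\eta))=\kappa\,(1+O(\delta^2)).
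$$

By (8), $W(\kappa\rho)=W(\kappa)(1+O(\delta^2))$. So the corollary holds with the single remainder $O(\delta+1/\tau)$, which is at least as strong as each of the three.
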